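\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\newcommand{\lar}{\longrightarrow}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{\LARGE\sc On the Limits of Elimination for\\ Perfect Ideals of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
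\maketitle

\begin{abstract}
\noindent We determine for which formats of a Hilbert--Burch matrix the
equations of the Rees algebra must have small degree. Consider the perfect
ideals of codimension two in $d$ variables that satisfy $G_d$, are minimally
generated by $d+b$ forms of one degree, and have $c$ nonlinear syzygies of
prescribed degrees. When $bc\leq 1$ the equations are known by theorems of
Morey--Ulrich and Boswell--Mukundan, and their degrees grow linearly with
$d$. We prove that in every other case the largest degree of a minimal
equation is doubly exponential in $d$. Two quadratic syzygies suffice for a
parametrized hypersurface, and one suffices for an image of codimension two.
The same growth occurs for linear matrices when $G_d$ fails at a single point.
\end{abstract}

\section{Introduction}

Let $R=k[x_1,\ldots,x_d]$, $d\geq 2$, be a polynomial ring over an infinite
field, and let $I=(f_0,\ldots,f_m)$ be a perfect ideal of codimension two,
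minimally generated by $m+1$ forms of the same degree. The graph of the
rational map $\mathbb{P}^{d-1}\dashrightarrow\mathbb{P}^m$ given by the $f_i$
is described by the exact sequence
\[
0\lar M\lar S=R[T_0,\ldots,T_m]\lar R[I\tau]\lar 0,\qquad T_i\mapsto f_i\tau .
\]
The elements of $M$ are the {\em equations} of $I$. The largest $T$-degree of
a minimal generator of $M$ is the {\em relation type} $\rt(I)$. The equations
of degree one are read off the columns of the Hilbert--Burch matrix $\varphi$
of $I$, and the problem of elimination is to derive the others from them.

One usually assumes the condition $G_d$, which forces the linear equations to
cut out the graph, and sorts the ideals by the degrees of the columns of
$\varphi$. We say that $I$ has {\em type} $(d,b;\e)$, where $b\geq1$ and
$\e=(e_1,\ldots,e_c)$, if
\begin{center}
$I$ satisfies $G_d$, \quad $m+1=d+b$, \quad and $\varphi$ has column degrees
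$1,\ldots,1,e_1,\ldots,e_c$,
\end{center}
with all $e_i\geq 2$. (With at most $d$ generators, $I$ would be of linear
type.) Three lines of work form the background of this paper.

\begin{itemize}
\item[(i)] For three binary forms of degree at most five, Hong, Simis and
Vasconcelos (\cite{HSV}) obtained equations as iterated Sylvester
determinants. They conjectured that the procedure yields all of $M$ in type
$(2,1;(e))$, and this was proved in \cite{CHW}. All types $(2,b;(e))$ are
settled in \cite{KPU1}. Further binary cases appear in \cite{Buse},
\cite{KPU2}, \cite{Madsen}.

\item[(ii)] In arbitrary dimension there are two complete answers. For $c=0$,
Morey and Ulrich (\cite{MU}) showed that the maximal minors of the Jacobian
dual supply all nonlinear equations. For $b=c=1$, Boswell and Mukundan
(\cite{BM}) showed that iterated Jacobian duals do. Matrices with two
nonlinear columns are studied in \cite{KM} and \cite{Weaver}.

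\item[(iii)] For a linear matrix one may try to relax $G_d$ to $G_{d-1}$.
Costantini, Price and Weaver (\cite{CPW}) found the equations when $\varphi$
has rank one at the point where $G_d$ fails. The nonlinear ones are again
minors of a Jacobian dual.
\end{itemize}

One would like to continue this list, one type at a time. We show that no
further type admits an answer of the same kind in all dimensions. Fix $b$ and
$\e$, and let $\rho(d)$ be the largest relation type of an ideal of type
$(d,b;\e)$. Our main result, Theorem~\ref{main}, says that for large $d$
\[
\begin{array}{cl}
\rho(d)=O(d) & \mbox{if } bc\leq 1,\\[4pt]
2^{2^{\alpha d}}\leq\rho(d)\leq 2^{2^{3d}} & \mbox{if } bc\geq 2,
\end{array}
\]
where $\alpha>0$ is an absolute constant. The first line consists of the two
theorems in (ii). The upper bound in the second line is the general bound for
Gr\"obner bases. The new assertion is the lower bound: past these two
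theorems, the Hilbert--Burch structure and $G_d$ do not improve on the order
of growth for arbitrary elimination. This concerns growth with $d$, and leaves
open the description of $M$ in a fixed small dimension.

Section~\ref{prelim} locates inside $M$ a module that depends only on the
linear columns of $\varphi$. In Section~\ref{network} we start from an
arbitrary list of forms $\g$ and build an ideal of any prescribed type with
$bc\geq2$, with $d$ proportional to the written length of $\g$. The difficulty
is to retain $G_d$, which homogenizing with a single variable would destroy.
Section~\ref{large} recovers the syzygies of $\g$ from the equations of this
ideal and draws the consequences. Among them is Theorem~\ref{linear}: in
(iii), rank two in place of rank one already allows doubly exponential degrees.

Several of our tools are borrowed. The duality of Section~\ref{prelim} is that
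of Jouanolou (\cite{Jou}; compare \cite{KPU2}, \cite{KPU3}). Writing a
polynomial as a sum over the paths of a graph, in order to get a matrix of
linear forms, goes back to Valiant (\cite{Valiant}). Storing a list of
polynomials in a three-generated ideal is an idea of Burch and Kohn
(\cite{Burch}, \cite{Kohn}; see also \cite{Bruns}), which McCullough
(\cite{McC}) has used to produce large regularity. The forms $\g$ that we
finally insert are Koh's version (\cite{Koh}) of the ideals of Mayr--Meyer and
Bayer--Stillman (\cite{MM}, \cite{BS}).

\section{Preliminaries on symmetric and Rees algebras}\label{prelim}

Put $\m=(x_1,\ldots,x_d)$ and $U=k[T_0,\ldots,T_m]$. Algebraic sets are taken
over an algebraic closure of $k$. The ring $S$ is bigraded. For a bigraded
module or complex $C$, we write $[C]_i$ for its part of degree $i$ in the
$x$'s, which is graded over $U$.

\subsection*{The condition $G_d$}

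An ideal $I$ satisfies $G_s$ if $\mu(I_\p)\leq\hgt\p$ for all primes
$\p\supset I$ of height less than $s$, where $\mu$ denotes the minimal number
of generators. We shall verify this by counting dimensions. For a matrix
$\psi$ over $R$, set
\[
Z(\psi)=\{(x,\xi)\mid x\neq0,\ \xi\neq0,\ \psi(x)\,\xi=0\}.
\]

\begin{Lemma}\label{Gd}
Let $\varphi$ be an $(m+1)\times m$ matrix, each column of which consists of
forms of one positive degree. If $\dim Z(\varphi)\leq d-1$, then
$I=I_m(\varphi)$ is perfect of codimension two, is minimally presented by
$\varphi$, and satisfies $G_d$.
\end{Lemma}

\demo For $j\geq1$, the points $x\neq0$ with $\dim\ker\varphi(x)\geq j$ form a
set of dimension at most $d-1-j$. The case $j=1$ gives $\hgt I\geq2$, so the
Hilbert--Burch theorem applies. If $\p\neq\m$ and $\mu(I_\p)=j+1\geq2$, then
$\varphi$ has a $j$-dimensional kernel over the residue field of $\p$. Hence
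$\hgt\p\geq j+1$. \QED

\subsection*{Duality}

For the rest of this section $I$ has type $(d,b;\e)$. Write
\[
[\ell_1\ \cdots\ \ell_m]=[T_0\ \cdots\ T_m]\cdot\varphi,\qquad
L=(\ell_1,\ldots,\ell_m),\qquad \A=M/L .
\]
The $m-c$ forms coming from the linear columns can be written as
$[x_1\ \cdots\ x_d]\cdot B$, where $B$ is a $d\times(m-c)$ matrix of linear
forms of $U$. This is the {\em Jacobian dual} of the linear part of $\varphi$.
Let $K$ be the Koszul complex of $\ell_1,\ldots,\ell_m$ over $S$. Let $D$ be
the sum of the column degrees of $\varphi$, and put
\[
\delta=D-d=b-1+\sum_{i=1}^c(e_i-1).
\]

\begin{Proposition}\label{duality}
For every $i$ there is an isomorphism of graded $U$-modules
\[
[\A]_i\simeq H^{b-1}\bigl(\Hom_U([K]_{\delta-i},U)\bigr)(-m).
\]
\end{Proposition}

\demo By $G_d$, the ideal $I_\p$ is of linear type whenever $\hgt\p<d$
(\cite{Avramov}, \cite{HeSV}). At these primes $L=M$ has grade $m$. Since all
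modules involved are graded, $\A=H^0_\m(S/L)$, and $H_q(K)$ is $\m$-torsion
for $q>0$. So $H^p_\m(H_q(K))=0$ when $p,q>0$. As $H^p_\m(S)=0$ for $p\neq d$,
the two spectral sequences of local cohomology for $K$ give
\[
\A\simeq H_d\bigl(K\otimes_S H^d_\m(S)\bigr).
\]
Now use $K_j\simeq\Hom_S(K_{m-j},S)(-D,-m)$, the perfect pairing between
$[H^d_\m(S)]_{-d-j}$ and $[S]_j$, and the equality $m-d=b-1$. \QED

The bounds contained in \cite{MU} and \cite{BM} follow at once.

\begin{Corollary}\label{tame}
If $c=0$, then $\rt(I)\leq d$. If $b=c=1$, then $\rt(I)\leq e_1(d-1)+1$.
\end{Corollary}

\demo For $c=0$ we have $\delta=b-1$. Then $[K_{b-1}]_{\delta-i}=0$ for $i>0$,
and $[K_b]_\delta=0$. Thus $\A=[\A]_0$ is a quotient of a free $U$-module
generated in degree $m-(b-1)=d$.

For $b=c=1$ the ideal $L$ is a complete intersection, since its minimal primes
are $M$ and $\m S$. So the $d\times(d-1)$ matrix $B$ has rank $d-1$. For
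$0\leq j\leq\delta=e_1-1$ we get
$[\A]_{\delta-j}\simeq\Hom_U(\Sym_j(\coker B),U)(-d)$. This module is
reflexive of rank one, hence free. The maximal minors of $B$ provide a nonzero
element of degree $d+j(d-1)$, which bounds the degree of its generator. \QED

\subsection*{The contribution of the linear syzygies}

Let $\beta\colon G\to F$ be a map of finite free modules over a ring $A$, and
let $\partial\colon\bigwedge^bG\to\bigwedge^{b-1}G\otimes F$ be the induced
Koszul map. Define
\[
W(\beta)=\{\lambda\in\Hom_A(\textstyle\bigwedge^{b-1}G\otimes F,\,A)\mid
\lambda\circ\partial=0\}.
\]
This is a contravariant functor of $\beta$, and it commutes with localization.
In particular, if $\beta'$ is a direct summand of $\beta$, then the restriction
$W(\beta)\to W(\beta')$ is surjective.

Suppose $G$ has rank exactly $b$, with basis
$\varepsilon_1,\ldots,\varepsilon_b$, and let $x_1,x_2,\ldots$ be a basis of
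$F$. Then the condition on $\lambda$ is the single equation
\begin{equation}\label{entries}
\sum_{i,j}(-1)^{j-1}\beta_{ij}\,
\lambda(\varepsilon_1\wedge\cdots\widehat{\varepsilon_j}\cdots\wedge
\varepsilon_b\otimes x_i)=0 .
\end{equation}
In this case $W(\beta)$ is the module of syzygies of the entries of $\beta$.

We say that $\lambda\in W(B)$ has degree $\rho$ if its values on the standard
basis are forms of degree $\rho$.

\begin{Proposition}\label{strand}
Suppose $c\geq1$ and $\rho\geq1$. If the $U$-module $[\A]_{\delta-b}$ is
generated in degrees at most $d+\rho$, then $W(B)$ is generated in degrees at
most $\rho$. The hypothesis holds if $\rt(I)\leq d+\rho$.
\end{Proposition}

\demo View $B$ as a map $G\to F=[S]_1$. A product of $b$ Koszul generators has
$x$-degree $b$ only if all of them come from linear columns. So
$[K_b]_b=\bigwedge^bG$, and it maps by $\partial$ into the direct summand
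$\bigwedge^{b-1}G\otimes F$ of $[K_{b-1}]_b$. Hence, for $i=\delta-b$, the
module $W(B)(-d)$ is a direct summand of the module of cocycles in
Proposition~\ref{duality}. The coboundaries are generated in degree $d+1$, and
the first assertion follows. For the second, multiplying an equation by a
monomial in the $x$'s does not change its $T$-degree. \QED

\section{Hilbert--Burch matrices from polynomial systems}\label{network}

Fix $b$ and $\e=(e_1,\ldots,e_c)$ with $bc\geq2$. Let
$\g=g_0,\ldots,g_{r-1}$ be nonzero forms of positive degree in
$k[y]=k[y_1,\ldots,y_n]$, in which every variable occurs. The {\em length}
$\nu$ of $\g$ is the sum of the degrees of all terms of all the $g_j$. Thus
$n,r\leq\nu$. Choose an integer $N\geq2\nu+5$ and set
\begin{equation}\label{size}
d=c+1+4N+\nu,\qquad m=d+b-1 .
\end{equation}
We shall construct an ideal of type $(d,b;\e)$ from these data.

\subsection{The generic system}

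We first define a directed graph without directed cycles. It has $c+1$
{\em inputs} $x_1,\ldots,x_{c+1}$ and $d'=4N+\nu$ {\em inner vertices}. These
$d$ vertices also serve as the variables of $R$. There is an {\em output}
$o_1$ and, only when $c=1$, a second output $o_2$. Since $bc\geq2$, there are
at most $b$ outputs.

Each inner vertex $u$ carries an indeterminate $P_u$, its {\em pivot}. The
edges are labelled by linear forms in the pivots, the $y_i$, and further
indeterminates $T_0,s,t,E$. The graph has three branches.

\begin{itemize}
\item {\em The ladder.} One rail is a path $x_1=a_0\to a_1\to\cdots\to a_N$
with all labels $s$. The other is a path $a'_0\to a'_1\to\cdots\to a'_N=o_1$
with all labels $t$. For $0\leq j\leq N$, rung $j$ leads from $a_j$ to $a'_j$.

If $j<r$, rung $j$ has one path for each term $\gamma y_{i_1}\cdots y_{i_p}$
of $g_j$. This path has $p$ new inner vertices and the labels
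$y_{i_1},\ldots,y_{i_p},\gamma T_0$. Call these $\nu$ vertices the
{\em rung vertices}.

If $j\geq r$, rung $j$ is a single edge with label $P_u-T_0$, where $u$ is a
rung vertex. We use every rung vertex at least once, which is possible since
$N+1-r\geq\nu$.

\item {\em The $s$-path.} This is a path $x_2\to p_1\to\cdots\to p_N\to o_1$
with all labels $s$.

\item {\em The $t$-path.} This path has $N$ inner vertices and all labels $t$.
If $c\geq2$, it leads from $x_3$ to $o_1$. If $c=1$, it leads from $x_1$ to
$o_2$, and we add an edge $x_2\to o_2$ with label $E$.
\end{itemize}

For a vertex $v$ that is not an input, put
$\inc(v)=\sum_{u\to v}\mathrm{label}(u\to v)\cdot u$. Consider the bilinear
forms
\[
\ell_u=\inc(u)-P_u\,u\quad(u\mbox{ inner}),\qquad\omega_1,\ldots,\omega_b .
\]
Here $\omega_j=\inc(o_j)$ if $o_j$ exists. Otherwise $\omega_j=\sum_uE_{uj}\,u$
is generic: $u$ runs over all $d$ variables of $R$, and the $E_{uj}$ are new
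indeterminates. Altogether there are $d'+b=m-c$ forms.

Let $\widetilde U$ be the polynomial ring in $T_0,s,t$, the $y$'s, the $P$'s
and the $E$'s. Our forms are the columns of a matrix $\widetilde\varphi$ of
linear forms of $R$, with one row for each variable of $\widetilde U$.

Using a separate pivot at each vertex is what secures $G_d$. It also perturbs
the coefficients of the $g_j$. The rungs with $j\geq r$ will absorb that
perturbation in Section~\ref{large}.

\begin{Proposition}\label{generic}
$\dim Z(\widetilde\varphi)\leq d-1$.
\end{Proposition}

\demo Let $Y\subset(\mathbb{A}^d\setminus0)\times\operatorname{Spec}\widetilde U$
be the zero set of the $\ell_u$ and the $\omega_j$. We claim that $Y$ is
irreducible of codimension $d'+b$.

Grant this for the moment. The projection $Y\to\mathbb{A}^d\setminus0$ is
surjective, and its fibers are linear spaces. Over the set $X_j$ where
$\dim\ker\widetilde\varphi(x)=j$, they have dimension $\dim Y-d+j$. So for
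$j\geq1$ the set $X_j$ is not dense, and neither is its preimage in $Y$.
Therefore $\dim X_j+\dim Y-d+j\leq\dim Y-1$. That is, $\dim X_j+j\leq d-1$,
as required.

We turn to the claim. Adjoining a generic form replaces $Y$ by a vector bundle
over $Y$ and raises the codimension by one. We may thus assume that $b$ is the
number of outputs. Every component of $Y$ has codimension at most $d'+b$. It
is then enough to partition $Y$ into finitely many locally closed sets, one of
them irreducible of codimension $d'+b$ and the others of larger codimension.

For a set $C$ of inner vertices, let $Y_C$ be the part of $Y$ where $P_u=0$
exactly for $u\in C$. Call the inputs and the members of $C$ {\em sources}. On
$Y_C$, the equations $\ell_u=0$ with $u\notin C$ express the other variables of
$R$ linearly in the sources. The coordinates that remain are the sources, the
nonzero pivots and the non-pivot variables. They describe an open subset $A_C$
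of an affine space, whose dimension is $d'$ less than that of the original
ambient space. Inside $A_C$, the set $Y_C$ is defined by
\[
\Phi_v=0\quad(v\in C\mbox{ or }v\mbox{ an output}),\qquad
\mbox{some source is nonzero}.
\]
Here $\Phi_v$ is a sum over the paths from a source to $v$ that have positive
length and no interior vertex in $C$. A path contributes its source, times the
product of its labels, divided by the pivots of its interior vertices.

Each contribution is a source, times a monomial in $s,t,y,E$, times a nonzero
function of $T_0$ and the pivots. Two different paths with the same ends cross
different rungs, or follow different terms of one rung, so they have different
monomials. Hence no cancellation occurs in $\Phi_v$. In particular
$\Phi_v\neq0$. We record three facts about $\Phi=\Phi_{o_1}$.

\begin{itemize}
\item[(a)] The ladder contributes to $\Phi$ a term not divisible by $s$ and a
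term not divisible by $t$. Indeed, take the path from $x_1$ to $o_1$ through
rung $0$, respectively rung $N$, and start at its last source.

\item[(b)] $\Phi$ is irreducible. It is linear in the sources, and the last
source on the $s$-path has a unit times a power of $s$ as its coefficient. By
(a), the coefficients have no common factor.

\item[(c)] For $u\in C$, the form $\Phi$ does not divide $\Phi_u$. For $\Phi$
involves a source on the ladder and a source on the $s$-path, and $\Phi_u$
cannot involve both.
\end{itemize}

Suppose $c\geq2$, so that $b=1$. By (b), $Y_\emptyset$ is irreducible of
codimension one in $A_\emptyset$. By (b) and (c), every other $Y_C$ has
codimension at least two in $A_C$. This proves the claim in this case.

Suppose $c=1$, so that $b=2$. Now $\Phi_{o_2}=\eta\,t^iv+Ex_2$, where $\eta$ is
a unit, $i\geq1$, and $v$ is the last source on the $t$-path. Where $x_2\neq0$,
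this equation determines $E$, which occurs nowhere else. As before, this part
of $Y_C$ is irreducible of codimension two in $A_C$ if $C=\emptyset$, and has
codimension at least three otherwise.

The rest of $Y_C$ lies in $\{x_2=t=0\}\cup\{x_2=v=0\}$. By (a), $\Phi$ does not
vanish identically on the first set. Nor does it vanish identically on the
second if $v\neq x_1$. Let $v=x_1$, so that $C$ misses the $t$-path. If
$C=\emptyset$, all sources vanish on the second set, which therefore misses
$Y_C$. If $C\neq\emptyset$, some member of $C$ is the last source on a path to
$o_1$, and its contribution to $\Phi$ survives. In all cases the part of $Y_C$
with $x_2=0$ has codimension at least three in $A_C$. \QED

\subsection{Specialization}

The matrix $\widetilde\varphi$ has the wrong number of rows. We correct this
while keeping a linear subspace on which $\g$ remains visible.

Attach to the $n+3$ variables $z\in\{T_0,s,t,y_1,\ldots,y_n\}$ distinct
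vertices $p(z)$ among $p_1,p_3,\ldots,p_{2n+5}$. Define
$\pi\colon\widetilde U\to k[T_0,s,t,y]$ as follows. It fixes these $n+3$
variables, it sends all the $E$'s to $0$, and
\[
\pi(P_{p(z)})=T_0+z\quad(z\neq T_0),\qquad
\pi(P_u)=T_0\quad\mbox{for every other pivot}.
\]
Rename the $m+1$ variables of $U$ as
$T_0,s,t,y_1,\ldots,y_n,w_1,\ldots,w_{m-n-2}$.

\begin{Proposition}\label{special}
There is a linear substitution $\theta\colon\widetilde U\to U$, congruent to
$\pi$ modulo $(w)$, for which the $(m+1)\times(m-c)$ matrix $\varphi'$ of the
forms $\theta(\ell_u),\theta(\omega_j)$ satisfies $\dim Z(\varphi')\leq d-1$.
Appending general columns of degrees $e_1,\ldots,e_c$ to $\varphi'$ gives the
Hilbert--Burch matrix of an ideal of type $(d,b;\e)$.
\end{Proposition}

\demo To give $\theta$ is to give $m+1$ linear combinations, over $k$, of the
rows of $\widetilde\varphi$. The first $n+3$ are prescribed by $\pi$, and the
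others are free. Regard each row as a bilinear form in $(x,\xi)$.

Let $\xi_z$ be the coordinate of $\xi$ belonging to the column $\ell_{p(z)}$.
Set to zero all coordinates of $(x,\xi)$ other than the $p(z)$ and the $\xi_z$.
No two of the $p(z)$ are adjacent. So, up to sign, the prescribed rows become
$p(z)\xi_z$ for $z\neq T_0$, together with $\sum_zp(z)\xi_z$. These form a
regular sequence, and hence so do the prescribed rows. They cut out a set of
dimension $d+(m-c)-(n+3)$.

Choose the other rows one at a time. Since $k$ is infinite, each can be chosen
not to vanish on any component of the current set $Z$ that is not contained in
$Z(\widetilde\varphi)$. At the end,
\[
\dim Z(\varphi')\leq\max\{d+(m-c)-(m+1),\ \dim Z(\widetilde\varphi)\}\leq d-1 .
\]

Finally let $\varphi=[\varphi'\mid\varphi'']$, and write $\xi=(\xi',\xi'')$
accordingly. The part of $Z(\varphi)$ with $\xi''=0$ is $Z(\varphi')$. For
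fixed $(x,\xi)$ with $x\neq0$ and $\xi''\neq0$, the equation $\varphi(x)\xi=0$
imposes $m+1$ independent affine linear conditions on $\varphi''$. So for
general $\varphi''$ the part with $\xi''\neq0$ has dimension at most
$d+m-(m+1)=d-1$. Now apply Lemma~\ref{Gd}. \QED

\section{Equations of large degree}\label{large}

\subsection{Recovering the syzygies}

Keep the notation of Section~\ref{network}, and let $B\colon G\to F$ be the
Jacobian dual of $\varphi'$. Denote by $\sigma(\g)$ the least integer $\sigma\geq0$
such that the syzygy module $\Syz(\g)\subset k[y]^r$ is generated by vectors
whose entries have degree at most $\sigma$.

\begin{Proposition}\label{recover}
If $W(B)$ is generated in degrees at most $\rho$, where $\rho\geq0$, then
$\sigma(\g)\leq\rho$.
\end{Proposition}

\demo Let $O$ be the local ring of $\mathbb{P}^m$ at the point where $T_0=1$
and all other variables vanish. We suppress $\theta$ from the notation. The
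pivots are units of $O$. A bar denotes reduction to
$\overline O=O/(w)=k[y,s,t]_{(y,s,t)}$.

\medskip\noindent{\em Step 1: removal of the inner vertices.}
The module $G$ has a basis $\varepsilon_u,\varepsilon_1,\ldots,\varepsilon_b$
corresponding to the forms $\ell_u,\omega_1,\ldots,\omega_b$. The square block
of $B$ indexed by the inner vertices is triangular, with the $-P_u$ on its
diagonal. So over $O$ there is a unique
$\varepsilon'_j\in\varepsilon_j+\sum_uO\varepsilon_u$ whose image involves only
the inputs. Thus $B$ becomes the direct sum of an isomorphism and a map
\[
X\colon\bigoplus_{j=1}^bO\varepsilon'_j\lar\bigoplus_{i=1}^{c+1}Ox_i .
\]
The entries of $X$ are computed by summing over paths. The $s$-path and the
$t$-path give unit multiples of $s^{N+1}$ and $t^{N+1}$. The ladder gives
\[
X_{11}=q=\sum_{j=0}^N\eta_j\,\kappa_j\,s^jt^{N-j}.
\]
Every other entry lies in the ideal generated by the $E$'s, hence in $(w)$.

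In this formula $\eta_j^{-1}$ is a product of pivots on the rails. For $j<r$,
the element $\kappa_j$ is obtained from $g_j$ by dividing each term by the
pivots on its path. The elements $\kappa_r,\ldots,\kappa_N$ are the $P_u-1$,
where $u$ runs over the rung vertices. All pivots of the ladder reduce to $1$,
so
\[
\overline q=\sum_{j<r}g_j\,s^jt^{N-j}.
\]

For $\lambda$ in $W(B)$, or in its localization over $O$, put
\[
h(\lambda)=\lambda(\varepsilon'_2\wedge\cdots\wedge\varepsilon'_b\otimes x_1)\in O .
\]
By (\ref{entries}), this is the coefficient of $q$ in a syzygy of the entries
of $X$. Since $X$ is a direct summand of $B$, every such syzygy occurs. Let
$\lambda_1,\lambda_2,\ldots$ be homogeneous generators of $W(B)$ of degree at
most $\rho$, and set $h_i=h(\lambda_i)$. We conclude that
\begin{equation}\label{colon}
(s^{N+1},t^{N+1})O:q\ \subset\ (h_1,h_2,\ldots)O .
\end{equation}

\medskip\noindent{\em Step 2: the $h_i$ give syzygies of small degree.}
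Modulo $(w)$ the generic columns vanish, so
$\overline{\varepsilon'_j}=\varepsilon_j$ for them. If $c=1$, then
$\overline{\varepsilon'_2}-\varepsilon_2$ is a combination of the
$\varepsilon_u$ on the $t$-path, with powers of $t$ as coefficients. It follows
that $\overline{h_i}$ is a polynomial in $k[y,s,t]$ whose degree in $y$ is at
most $\rho$. Moreover,
\[
\overline{h_i}\,\overline q\in(s^{N+1},t^{N+1}).
\]
This holds in $\overline O$ by (\ref{entries}). It holds in $k[y,s,t]$ because
the ideal on the right is primary.

For $f\in k[y,s,t]$, let $\cf(f)\in k[y]^r$ be the vector of coefficients of
$s^{N-j}t^j$, $0\leq j<r$. The coefficient of $s^Nt^N$ in $f\overline q$ is
$\sum_j\cf(f)_j\,g_j$. So $\cf(f)\in\Syz(\g)$ whenever
$f\overline q\in(s^{N+1},t^{N+1})$.

Let $\Sigma\subset\Syz(\g)$ be the submodule generated by the syzygies whose
entries have degree at most $\rho$. It is graded, because the $g_j$ are forms.
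Apply the preceding remark to $\overline{h_i}$ times a monomial in $s,t$. Since
$\cf$ is $k[y]$-linear, we obtain
\begin{equation}\label{small}
\cf(f\,\overline{h_i})\in\Sigma\qquad\mbox{for all }f\in k[y,s,t].
\end{equation}

\medskip\noindent{\em Step 3: every syzygy is obtained.}
Let $v=(v_0,\ldots,v_{r-1})\in\Syz(\g)$ be homogeneous. For $j<r$ we have
$\kappa_j\equiv g_j$ modulo $(\kappa_r,\ldots,\kappa_N)$. So there are
$v_r,\ldots,v_N$ with $\sum_{j=0}^Nv_j\kappa_j=0$. They can be taken to be
polynomials in the $y$'s and in the $P_u^{\pm1}$, for rung vertices $u$. Put
\[
h=\sum_{j=0}^Nv_j\,\eta_j^{-1}s^{N-j}t^j .
\]
In the product $hq$, the terms with equal indices add up to
$(\sum_jv_j\kappa_j)s^Nt^N=0$. The remaining terms lie in $(s^{N+1},t^{N+1})$.
By (\ref{colon}), $h\in(h_1,h_2,\ldots)O$. Reducing and clearing denominators
gives
\[
f\,\overline h=\sum_if_i\,\overline{h_i},\qquad f,f_i\in k[y,s,t],\quad f(0)\neq0 .
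\]
Now $\overline h$ is a form of degree $N$ in $s,t$ with coefficients in $k[y]$,
and $\cf(\overline h)=v$. Thus (\ref{small}) yields $f(y,0,0)\,v\in\Sigma$. The
component of lowest degree of this vector is $f(0)v$, so $v\in\Sigma$. \QED

\begin{Theorem}\label{universal}
Let $bc\geq2$, and let $\g$ be a list of forms of length $\nu$ with
$\sigma(\g)\geq2$. For every $d$ as in {\rm(\ref{size})} there is an ideal $I$
of type $(d,b;\e)$ such that the $U$-module $[\A]_{\delta-b}$ has a minimal
generator of degree at least $d+\sigma(\g)$. In particular,
\[
\rt(I)\geq d+\sigma(\g).
\]
The same holds for every ideal of this type whose linear columns are those of
$I$.
\end{Theorem}

\demo Proposition~\ref{special} provides an ideal of type $(d,b;\e)$ with
linear part $\varphi'$. Suppose that for some such ideal $[\A]_{\delta-b}$ were
generated in degrees less than $d+\sigma(\g)$. Then
Propositions~\ref{strand} and~\ref{recover}, with $\rho=\sigma(\g)-1$, would
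give $\sigma(\g)\leq\sigma(\g)-1$. \QED

\subsection{The dichotomy}

We use two published estimates, both valid over any field.

\begin{itemize}
\item (Koh, \cite{Koh}) For every $p\geq2$ there is a list of at most $22p$
forms of degree at most two, each with at most two terms, that has a minimal
syzygy of degree at least $2^{2^{p-1}}$.

\item (Dub\'e, \cite{Dube}) An ideal in $n$ variables generated in degrees at
most $\Delta$ has, for any monomial order, a Gr\"obner basis in degrees at most
$2(\Delta^2/2+\Delta)^{2^{n-1}}$.
\end{itemize}

\begin{Theorem}\label{main}
There is an absolute constant $\alpha>0$ with the following property. Let $k$
be an infinite field. Fix $b\geq1$, $c\geq0$ and $e_1,\ldots,e_c\geq2$, and let
$\rho(d)$ be the largest relation type of an ideal of type $(d,b;\e)$.
\begin{enumerate}
\item[{\rm(i)}] If $c=0$, then $\rho(d)\leq d$. If $b=c=1$, then
$\rho(d)\leq e_1(d-1)+1$.
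\item[{\rm(ii)}] In all other cases,
$2^{2^{\alpha d}}\leq\rho(d)\leq2^{2^{3d}}$ for every sufficiently large $d$.
\end{enumerate}
\end{Theorem}

\demo Part (i) is Corollary~\ref{tame}. For the upper bound in (ii), note that
$M$ is obtained by eliminating $\tau$ from the polynomials $T_i-f_i\tau$. These
involve $2d+b+1$ variables and have degree $d+b+\sum_i(e_i-1)$, so Dub\'e's
estimate applies.

Koh's list has length at most $88p$ and satisfies $\sigma\geq2^{2^{p-1}}-2$.
Appending a new variable to a list raises its length by one. It does not lower
$\sigma$, as one sees by setting that variable to zero. Let
$d\geq792p+c+48$. After appending at most three variables, we may assume
\[
\nu\leq88p+3,\qquad \nu\equiv d-c-1\pmod 4 .
\]
Then $N=(d-c-1-\nu)/4$ is an integer, and $N\geq2\nu+5$.
Theorem~\ref{universal} gives $\rho(d)\geq2^{2^{p-1}}$. Taking $p$ as large as
possible, we see that $\alpha=1/800$ will do. \QED

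\begin{Remark}{\rm
A Sylvester form, in the sense of \cite{HSV}, of $n$ equations of $T$-degree at
most $j$ has $T$-degree at most $nj$. Starting from $L$, therefore, $i$ rounds
of such determinants of size at most $n$ reach degree at most $n^i$. To
generate $M$ in the examples above one needs $i\log_2n\geq2^{\alpha d}$. Even
with determinants of exponential size, exponentially many rounds are required.
}\end{Remark}

\subsection{Base ideals with one or two quadratic syzygies}

The two smallest types with $bc\geq2$ deserve a separate statement. The first
is the analogue in $d$ variables of the balanced quartics of \cite{HSV}.

\begin{Corollary}\label{quadratic}
For all large $d$ the following ideals exist.
\begin{enumerate}
\item[{\rm(i)}] An ideal of type $(d,1;(2,2))$ whose elimination equation has
degree at most $4d-4$, and whose relation type is at least $2^{2^{\alpha d}}$.
\item[{\rm(ii)}] An ideal of type $(d,2;(2))$ that parametrizes a variety of
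codimension two and degree at most $d^2$ in $\mathbb{P}^{d+1}$, whose prime
ideal has a minimal generator of degree at least $2^{2^{\alpha d}}$.
\end{enumerate}
\end{Corollary}

\demo Take the ideals in the proof of Theorem~\ref{main}. In (ii) we have
$\delta=b$, so $[\A]_{\delta-b}=M\cap U$ is the ideal of the image.

It remains to bound the degree of the image. Since $\A$ is $\m$-torsion, the
graph is the complete intersection
$V(L)\subset\mathbb{P}^{d-1}\times\mathbb{P}^m$. Let $H_1,H_2$ be the two
hyperplane classes. The class of the graph is $(H_1+H_2)^{d-2}(2H_1+H_2)^2$ in
(i), and $(H_1+H_2)^d(2H_1+H_2)$ in (ii). Its product with $H_2^{d-1}$ is
$4d-4$, respectively $d^2$. So the image has dimension $d-1$, and its degree
divides this number. \QED

Prime ideals whose regularity is enormous compared with their degree were known
(\cite{McC}). The point of (ii) is that such primes define special fibers just
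one quadratic syzygy away from the setting of \cite{MU}.

\subsection{Linear matrices and the condition $G_{d-1}$}

Finally we keep the matrix linear and relax the other hypothesis of \cite{MU}.

\begin{Theorem}\label{linear}
For all large $d$ there is a linearly presented perfect ideal $J$ of
codimension two in $k[x_0,x_1,\ldots,x_d]$, with $d+4$ generators, such that:
\begin{enumerate}
\item[{\rm(i)}] $\mu(J_\p)\leq\hgt\p$ for every prime $\p\supset J$ that does
not contain $(x_1,\ldots,x_d)$;
\item[{\rm(ii)}] its Hilbert--Burch matrix has rank two modulo
$(x_1,\ldots,x_d)$;
\item[{\rm(iii)}] the ideal of its special fiber has a minimal generator of
degree at least $2^{2^{\alpha d}}$.
\end{enumerate}
\end{Theorem}

\demo Let $\varphi'$ be the $(d+2)\times d$ linear part of the matrix in
Corollary~\ref{quadratic}(ii). Choose general linear forms $z_1,z_2\in R$, and
then general columns $\psi_1,\psi_2$ of linear forms of $R$. Let $J$ be the
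ideal of maximal minors of
\[
\Psi=\begin{bmatrix}
\varphi'&\psi_1&\psi_2&0\\ 0&-x_0&0&z_1\\ 0&0&-x_0&z_2
\end{bmatrix}.
\]
Consider the set of all $(x_0,x,\xi,\zeta_1,\zeta_2,\zeta_0)$ with $x\neq0$ and
$(\xi,\zeta)\neq0$ that satisfy
\[
\varphi'\xi+\zeta_1\psi_1+\zeta_2\psi_2=0,\qquad
x_0\zeta_1=z_1\zeta_0,\qquad x_0\zeta_2=z_2\zeta_0 .
\]
We check, in three cases, that it has dimension at most $d$.

\begin{itemize}
\item Let $(\zeta_1,\zeta_2)\neq0$. The last two equations define a set of
dimension $2d+2$. At each of its points the first equation imposes $d+2$
independent conditions on $(\psi_1,\psi_2)$. For a general choice this leaves
dimension at most $d$.

\item Let $\zeta=0$. We get $\mathbb{A}^1\times Z(\varphi')$, of dimension at
most $d$.

\item Let $\zeta_1=\zeta_2=0$ and $\zeta_0\neq0$, so that $z_1=z_2=0$. The
pairs $(x,\xi)$ with $x\neq0$ and $\varphi'\xi=0$ form a set of dimension $d$.
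The general forms $z_1,z_2$ lower this by two, and $x_0,\zeta_0$ add two.
\end{itemize}

The argument of Lemma~\ref{Gd}, now in $d+1$ variables, shows that $J$ is
perfect of codimension two, is presented by $\Psi$, and satisfies (i).
Assertion (ii) is clear.

Set $\varphi=[\varphi'\mid z_1\psi_1+z_2\psi_2]$ and $I=I_{d+1}(\varphi)$.
After inverting $x_0$, the matrix $\Psi$ is equivalent to the direct sum of
$\varphi$ and a $2\times2$ identity matrix. Hence $I$ has type $(d,2;(2))$. By
the last sentence of Theorem~\ref{universal}, the ideal $Q\subset U$ of its
special fiber has a minimal generator of degree at least $2^{2^{\alpha d}}$.

Let $\mathbf f$ be the row of generators of $I$. The row
$(x_0\mathbf f,\ \mathbf f\psi_1,\ \mathbf f\psi_2)$ annihilates $\Psi$, and
its entries have degree $d+3$. So it is the row of generators of $J$, up to a
scalar. Let $Q'\subset U[T',T'']$ be the ideal of relations among these
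entries. Comparing powers of $x_0$ shows that $Q'$ is homogeneous in $T',T''$,
and that its part of degree zero in these variables is $Q$. Setting
$T'=T''=0$ therefore carries a generating set of $Q'$ to one of $Q$. This
proves (iii). \QED

\end{document}
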